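\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Packing and covering with perfect matchings in highly cyclically connected regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is an absolute constant $c$ with the following property. If $d\ge c$ and $G$ is a $d$-regular graph of even order whose cyclic edge-connectivity is large in terms of $d$, then $G$ has $d-c$ pairwise disjoint perfect matchings, and its edges can be covered by $d+c$ perfect matchings. The first statement is, up to the additive constant, an analogue of the conjecture of Jaeger and Swart in higher degrees. The second confirms the generalised Berge conjecture for these graphs when $d$ is large. For any fixed number of disjoint perfect matchings, cyclic edge-connectivity linear in $d$ suffices. In particular, Thomassen's conjecture on two disjoint perfect matchings holds if $d$-edge-connectivity is replaced by cyclic $\kappa d$-edge-connectivity, for an absolute constant $\kappa$. Nothing is assumed about the order or the expansion of $G$. The proofs use the recent strong thin tree theorem.
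\end{abstract}


\section{Introduction}

A \emph{perfect matching} of a graph is a set of edges covering each vertex exactly once. Our graphs are finite and may have parallel edges, but no loops. A well-connected regular graph of even order has a perfect matching, and by a theorem of Plesn\'ik~\cite{plesnik} it keeps one after a few edges are deleted.

\begin{theorem}\label{plesnik}
Deleting at most $d-1$ edges from a $d$-regular $(d-1)$-edge-connected graph of even order leaves a graph with a perfect matching.
\end{theorem}

A graph is \emph{cyclically $k$-edge-connected} if every edge-cut with a circuit on each side has at least $k$ edges. Luko\v{t}ka and Rollov\'a~\cite{lr} extended Theorem~\ref{plesnik} by showing that each two additional units of cyclic edge-connectivity pay for one more deleted edge, apart from two explicit obstructions. Among their motivations was the conjecture of Jaeger and Swart~\cite{jaeger} that cyclically $7$-edge-connected cubic graphs are $3$-edge-colourable. Equivalently, such a graph should keep a perfect matching after an entire, suitably chosen, perfect matching is deleted. Here the number of deleted edges is not bounded in terms of the connectivity. The conjecture is open even with $7$ replaced by any larger constant.

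Disjoint perfect matchings are hard to find in higher degrees too. A \emph{$d$-graph} is a $d$-regular graph in which at least $d$ edges leave every vertex set of odd size. For each $d\ge 4$, Rizzi~\cite{rizzi} constructed $d$-graphs in which any two perfect matchings meet. Thomassen~\cite{thomassen} conjectured that $d$-edge-connected $d$-regular graphs of even order have two disjoint perfect matchings when $d$ is large, and he asked whether they always have $d-2$. The answer to the question is negative for even $d\ge4$ \cite{ms,mmsw1}. Towards the conjecture, only the trivial lower bound of one perfect matching is recorded in~\cite{mmsw2}.

The corresponding covering problem goes back to Seymour~\cite{seymour}. The \emph{generalised Berge conjecture} asserts that the edges of every $d$-graph can be covered by $2d-1$ perfect matchings~\cite{mazzuoccolo}. Strong results on packing and covering are known for dense graphs \cite{csaba,chen,lai} and for good spectral expanders of large degree~\cite{ferber}. They do not apply to a graph of fixed degree that has arbitrarily many vertices and poor expansion. We know of no earlier theorem that derives even two disjoint perfect matchings from a connectivity assumption alone.

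Our two main results follow. In both of them, $c$ is the same absolute constant.

\begin{theorem}\label{pack}
For all positive integers $t$ and $s$ there is an integer $\kappa=\kappa(t,s)$ such that the following holds. Let $d\ge t+c$, and let $G$ be a $d$-regular cyclically $\kappa d$-edge-connected graph of even order. Then $G$ has $t$ pairwise disjoint perfect matchings. Moreover, they can be chosen so that deleting their edges leaves a cyclically $s$-edge-connected graph.
\end{theorem}

\begin{theorem}\label{cover}
For every $d\ge c$ there is an integer $k$ such that the edges of every $d$-regular cyclically $k$-edge-connected graph of even order can be covered by $d+c$ perfect matchings.
\end{theorem}

Taking $t=d-c$ in Theorem~\ref{pack}, we obtain $d-c$ disjoint perfect matchings from cyclic edge-connectivity that depends only on $d$. No $d$-regular graph has more than $d$ disjoint perfect matchings, and none is covered by fewer than $d$. Thus both bounds are optimal up to the additive constant. Taking $t=2$ gives the conclusion of Thomassen's conjecture under cyclic $\kappa d$-edge-connectivity, with $\kappa$ absolute. Theorem~\ref{cover} gives the conclusion of the generalised Berge conjecture when $d>c$.

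The last part of Theorem~\ref{pack} also reduces the exact problem to a single degree. Suppose that for one $D\ge c$ all $D$-regular graphs of even order and sufficiently high cyclic edge-connectivity are $D$-edge-colourable. Then the analogous statement is true in every degree $d\ge D$.

We do not settle the conjecture of Jaeger and Swart itself, since our theorems say nothing about small degrees. Nor do we reach the exact connectivity in Thomassen's conjecture.

\bigskip

The main outside ingredient concerns thin trees. For $X\subseteq V(G)$, let $\partial_G(X)$ be the set of edges joining $X$ to its complement. A set $H\subseteq E(G)$ is \emph{$\varepsilon$-thin in $G$} if $|H\cap\partial_G(X)|\le\varepsilon|\partial_G(X)|$ for every $X$. The next theorem settles the strong form of Goddyn's thin tree conjecture. It was proved in a 2026 manuscript of OpenAI~\cite{openai}, building on work of Anari and Oveis Gharan~\cite{aog}, and the manuscript is accompanied by a Lean formalisation. We use it as a black box.

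\begin{theorem}\label{thin}
There is an integer $C\ge 1$ such that, for every $k\ge1$, each $k$-edge-connected graph has a $(C/k)$-thin spanning tree.
\end{theorem}

Our plan is to protect the connectivity of $G$ by a thin subgraph and to find a perfect matching that avoids it. Theorem~\ref{thin} is not directly sufficient. A thin union of spanning trees is only guaranteed to have a small multiple of $d$ edges in a cut, while the odd cuts of a $d$-graph need $d$ edges. The central step of the paper is a construction of a thin subgraph with an arbitrarily large multiple of $d$ edges in every cut whose sides are both large.

We give this construction in Section~\ref{s2}. Theorem~\ref{pack} is proved in Section~\ref{s3} and Theorem~\ref{cover} in Section~\ref{s4}.


\section{Thin subgraphs with many edges in large cuts}\label{s2}

When $X$ is a vertex set of a graph $G$ that is clear from the context, we write $\|X\|=\min\{|X|,|V(G)-X|\}$. Two parallel edges form a circuit of length $2$. If $G$ has girth at least $g$ and minimum degree at least $\delta\ge2$, then every set of fewer than $g$ vertices induces a forest. Hence
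\begin{equation}\label{forest}
|\partial_G(X)|\ge(\delta-2)\|X\|+2\qquad\text{whenever } 0<\|X\|<g.
\end{equation}

We call $G$ \emph{$(a,g)$-robust} if its girth is at least $g$ and
$$
|\partial_G(X)|\ge a\cdot\min\{\|X\|,g\}\qquad\text{for every } X\subseteq V(G).
$$
The property is preserved when $a$ or $g$ is decreased. An $(a,g)$-robust graph is $a$-edge-connected. It is also cyclically $ag$-edge-connected, because a circuit has at least $g$ vertices. In the other direction we have the following.

\begin{lemma}\label{cyclic}
Let $d\ge5$, and let $G$ be a $d$-regular cyclically $gd$-edge-connected graph with at least four vertices. Then $G$ is $(d/2,g)$-robust.
\end{lemma}

\begin{proof}
If $|\partial_G(X)|<gd$, then one side of the cut induces a forest, so $|\partial_G(X)|\ge(d-2)\|X\|$. This gives the required bound on cuts.

Suppose that a shortest circuit has length $h<g$, and let $X$ be its vertex set. Then $|\partial_G(X)|\le(d-2)h<gd$, so $G-X$ is a forest. It is non-empty, as a shortest circuit of length at least $3$ has no chord and $G$ has at least four vertices. Some vertex of $G-X$ therefore sends at least four edges to $X$, which yields a circuit of length at most $\lfloor h/4\rfloor+2$. Hence $h=2$. Now $(d-2)|V(G)-X|+2\le|\partial_G(X)|\le2(d-2)$, so $G$ has at most three vertices, a contradiction.
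\end{proof}

We use two well-known facts. First, a spanning bipartite subgraph with the maximum number of edges contains at least half of the edges of every cut; otherwise we could exchange the two colours on one side of the cut. We call such a subgraph a \emph{maximum bipartite subgraph}. Second, every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees \cite{nw,tutte61}. We also need a consequence of a theorem of Aharoni and Berger~\cite{ab}.

\begin{lemma}\label{AB}
Let $\Gamma$ be a graph of maximum degree at most $b$, where $b\ge1$, whose vertex set is the ground set of a matroid. If the matroid has $2b$ pairwise disjoint bases, then it has a base that is stable in $\Gamma$.
\end{lemma}

\begin{proof}
Let $E$ be the ground set and $\rho$ the rank function. For $U\subseteq E$, let $\eta(U)$ be the homological connectivity, increased by $2$, of the complex of stable sets of $\Gamma[U]$. By~\cite{ab}, a stable base exists if $\eta(U)\ge\rho(E)-\rho(E-U)$ for every $U$. By~\cite{meshulam}, $\eta(U)$ is at least half of the total domination number of $\Gamma[U]$, so $\eta(U)\ge|U|/(2b)$. Each base has at least $\rho(E)-\rho(E-U)$ elements in $U$, and thus the condition is satisfied.
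\end{proof}

For the rest of the paper we fix
$$
d_0=2400\,C^2.
$$
Part (i) of the next lemma is the result announced in the introduction. Part (ii) comes from the same construction and is needed only in Section~\ref{s4}.

\begin{lemma}\label{nets}
For every positive integer $\kappa$ there are integers $\ell\ge1$ and $g\ge\kappa$ with the following property. Let $d\ge d_0$, and let $B$ be a $(d/5,g)$-robust graph with at least two vertices and maximum degree at most $d$. Then
\begin{enumerate}
\item[(i)] there is a set $H$ of edges that is $\frac1{10}$-thin in $B$ and satisfies $|H\cap\partial_B(X)|\ge\kappa d$ whenever $\|X\|\ge g$, and
\item[(ii)] there are $\kappa$ connected subgraphs of $B$ such that every vertex of $B$ belongs to at most two of them and is within distance $\ell$ of each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$
\Delta=40C,\qquad \lambda=20C,\qquad q=8\kappa d_0,\qquad N=60q\lambda\Delta^{2\ell+1},\qquad g=2\Delta N,
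$$
where $\ell$ is so large that
\begin{equation}\label{lll}
3q\,2^{\ell}\Delta^{\ell+1}N\le\exp(2^{\ell}/q).
\end{equation}
Such an $\ell$ exists, because the left-hand side is only exponential in $\ell$. None of these numbers depends on $d$. Let $j=\lfloor d/d_0\rfloor$, so that $d/(2d_0)\le j\le d/d_0$. Since $B$ contains a circuit, it has at least $g$ vertices.

We first choose $4j$ edge-disjoint spanning trees of $B$, each $(10C/d)$-thin in $B$. This can be done one tree at a time. The union of the trees already chosen is $(40Cj/d)$-thin, and hence $\frac12$-thin. The remaining edges thus form a $(d/10)$-edge-connected graph, to which Theorem~\ref{thin} applies. Each of the trees has maximum degree at most $10C$. Divide them into $j$ groups of four, and let $L_a$ be the union of the $a$-th group. The maximum degree of $L_a$ is at most $\Delta$. The set $L$ of all edges of $L_1,\dots,L_j$ is $(40Cj/d)$-thin in $B$.

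For each $a$, take one of the four trees of $L_a$ and divide its vertex set into subtrees with at least $N$ and at most $\Delta N$ vertices. To do so, root the tree and repeatedly cut off a lowest vertex that has at least $N$ descendants (counting itself), together with these descendants. When fewer than $N$ vertices remain, add them to the last subtree. We call the resulting subtrees the \emph{pieces} of $L_a$.
\medskip

\noindent
\textbf{Claim 1.} The pieces of $L_a$ can be coloured with $1,\dots,q$ so that every vertex is within distance $\ell$, in $L_a$, of a piece of each colour.

\begin{proof}[Proof of Claim 1.]
The other three trees of $L_a$ form a graph $L'$ of minimum degree at least $3$ and girth greater than $2\ell$. For each vertex $v$, choose a set $W(v)$ of $2^\ell$ vertices at distance exactly $\ell$ from $v$ in $L'$. These vertices lie in distinct pieces. Otherwise two of them would be joined by a path in $L'$ and by a path in a piece, and these edge-disjoint paths would contain a circuit of length less than $2\ell+\Delta N\le g$.

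Colour the pieces independently and uniformly at random. For a vertex $v$ and a colour $i$, the probability that no piece meeting $W(v)$ has colour $i$ is at most $\exp(-2^\ell/q)$. This event depends on $2^\ell$ pieces, and each piece is involved in at most $q\Delta^{\ell+1}N$ such events. By~(\ref{lll}) and the Lov\'asz Local Lemma~\cite{el}, some colouring avoids all these events.
\end{proof}

Fix such colourings. For an index $a$, a colour $i$ and a vertex $v$, let $P_{a,i}(v)$ be a shortest path in $L_a$ from $v$ to a piece of colour $i$, and let $\pi_{a,i}(v)$ be that piece. The path has length at most $\ell$. Form a graph $Q_{a,i}$ from $B$ by identifying all vertices with the same value of $\pi_{a,i}$ and deleting loops. Every vertex of $Q_{a,i}$ represents at least $N$ vertices of $B$, so $Q_{a,i}$ is $(dN/5)$-edge-connected. It therefore has $dN/10$ edge-disjoint spanning trees.
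\medskip

\noindent
\textbf{Claim 2.} There are pairwise disjoint sets $A_{a,i}\subseteq E(B)$ such that each $A_{a,i}$ is a union of $\lambda$ edge-disjoint spanning trees of $Q_{a,i}$, and for each $a$, any two distinct edges of $\bigcup_iA_{a,i}$ have their ends at distance greater than $2\ell$ in $L_a$.

\begin{proof}[Proof of Claim 2.]
Take the direct sum of $\lambda$ copies of the cycle matroid of each $Q_{a,i}$. Its elements are the quadruples $(e,a,i,t)$ with $e\in E(Q_{a,i})$ and $1\le t\le\lambda$. Join two distinct elements $(e,a,i,t)$ and $(e',a',i',t')$ if $e=e'$, or if $a=a'$ and some end of $e$ is within distance $2\ell$ of some end of $e'$ in $L_a$. The resulting graph has maximum degree at most
$$
jq\lambda+q\lambda\cdot2\Delta^{2\ell+1}d\le3q\lambda\Delta^{2\ell+1}d=dN/20.
$$
The matroid has $dN/10$ disjoint bases, so Lemma~\ref{AB} provides a stable base. Let $A_{a,i}$ consist of the edges $e$ such that $(e,a,i,t)$ lies in this base for some $t$.
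\end{proof}

Let $S_{a,i}$ be the subgraph of $L_a$ formed by the pieces of colour $i$ and by the paths $P_{a,i}(v)$, where $v$ runs over the ends of the edges of $A_{a,i}$. For a fixed $a$, a vertex lies in only one piece, and by Claim~2 it lies on these paths for at most one $i$. This gives the following.
\medskip

\noindent
\textbf{Claim 3.} For each $a$, every vertex, and hence every edge, belongs to at most two of the graphs $S_{a,1},\dots,S_{a,q}$.
\medskip

Consider the auxiliary graph on $V(S_{a,i})$ that consists of $\lambda$ parallel copies of every edge of $S_{a,i}$ together with the edges of $A_{a,i}$. It is $\lambda$-edge-connected. Indeed, a cut containing a copy of an edge of $S_{a,i}$ contains all $\lambda$ copies. Any other non-trivial cut divides the pieces of colour $i$ into two non-empty families and keeps each end $v$ of an edge of $A_{a,i}$ on the same side as $\pi_{a,i}(v)$. Such a cut contains at least $\lambda$ edges of $A_{a,i}$ by Claim~2.

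Take a $(C/\lambda)$-thin spanning tree of the auxiliary graph, and let $F_{a,i}$ be the set of its edges that come from $A_{a,i}$. Then $R_{a,i}=S_{a,i}+F_{a,i}$ is a connected subgraph of $B$, and every $X\subseteq V(B)$ satisfies
\begin{equation}\label{eqF}
|F_{a,i}\cap\partial_B(X)|\le\frac1{20}\,|A_{a,i}\cap\partial_B(X)|+C\,|E(S_{a,i})\cap\partial_B(X)|.
\end{equation}
By Claims 1 and 3, the graphs $R_{1,1},\dots,R_{1,\kappa}$ satisfy (ii).

To prove (i), let $H$ be the union of $L$ and all the sets $F_{a,i}$. We sum~(\ref{eqF}) over $a$ and $i$. The sets $A_{a,i}$ are disjoint, and by Claim~3 each edge of $L$ is in at most two of the graphs $S_{a,i}$. Therefore
\begin{align*}
|H\cap\partial_B(X)|&\le\frac1{20}|\partial_B(X)|+(2C+1)\,|L\cap\partial_B(X)|\\
&\le\Big(\frac1{20}+\frac{120C^2j}{d}\Big)|\partial_B(X)|\le\frac1{10}|\partial_B(X)|.
\end{align*}

It remains to bound $|H\cap\partial_B(X)|$ from below when $\|X\|\ge g$. Fix $a$, and suppose that $L_a$ has fewer than $q$ edges in $\partial_B(X)$. Since $|X|\ge g>q\Delta^{\ell+1}$, the set $X$ contains a whole ball of radius $\ell$ of $L_a$. By Claim~1, $X$ meets each of $R_{a,1},\dots,R_{a,q}$. So does the complement of $X$, and hence each of these connected graphs has an edge in $\partial_B(X)$.

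Thus, for every $a$, the graphs $L_a,R_{a,1},\dots,R_{a,q}$ have at least $q$ edges in $\partial_B(X)$, counted with multiplicity. All these edges are in $H$. Over all $a$, an edge is counted at most four times: once in some $L_a$, twice in graphs $S_{a,i}$, and once in a set $F_{a,i}$. We conclude that $|H\cap\partial_B(X)|\ge jq/4\ge\kappa d$.
\end{proof}

Note that the lemma remains true, with the same $\ell$, if $g$ is increased.


\section{Disjoint perfect matchings}\label{s3}

We first complete a thin set of edges to a factor with prescribed degrees. This is an undirected counterpart of the way Asadpour et al.~\cite{asadpour} complete a thin tree to a circulation.

For a function $y\colon V(G)\to\{-1,0,1\}$, an edge $e=uv$ and a set $F$ of edges, put
$$
y(e)=y(u)+y(v)\qquad\text{and}\qquad w_y(F)=\sum_{e\in F}|y(e)|.
$$

\begin{lemma}\label{signed}
If $H$ is $\varepsilon$-thin in a bipartite graph $B$, then $w_y(H)\le\varepsilon\,w_y(E(B))$ for every $y$.
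\end{lemma}

\begin{proof}
Let $z$ be equal to $y$ on one partite set and to $-y$ on the other. For an edge $e=uv$ of $B$ we have $|y(e)|=|z(u)-z(v)|$. This is the number of the two cuts $\partial_B(\{z\ge1\})$ and $\partial_B(\{z\ge0\})$ that contain $e$. Apply thinness to both cuts.
\end{proof}

In Section~\ref{s4} we will need to allow a sparse set of edges of high multiplicity. We therefore call a set $Z\subsetneq V(G)$ \emph{exceptional} if it is divided into pairs so that no edge joins two different pairs, and each vertex outside $Z$ sends at most one edge to $Z$. For Theorem~\ref{pack} alone, the reader may take $Z=\emptyset$ throughout.

\begin{lemma}\label{factor}
Let $d\ge100$, and let $G$ be a $d$-regular graph of even order with an exceptional set $Z$ such that $G'=G-Z$ is $(d/2)$-edge-connected. Let $H_1$ and $H_2$ be disjoint sets of edges whose union is $\frac15$-thin in some bipartite subgraph of $G'$. Let $p$ be a non-negative integer function on $V(G)$ that vanishes on $Z$, has even sum, and satisfies
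\begin{equation}\label{eqp}
\Big|\sum_{v}p(v)y(v)\Big|\le\frac1{10}\,w_y(E(G'))
\end{equation}
for every $y\colon V(G)\to\{-1,0,1\}$. Then $G$ has a spanning subgraph $K$ that contains $H_1$, avoids $H_2$, and has $\deg_K(v)=\lfloor d/2\rfloor-p(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $r=\lfloor d/2\rfloor$ and $\alpha=r/d$, so that $0.49\le\alpha\le0.5$. Let $H=H_1\cup H_2$, $G_0=G-H$ and $f(v)=r-p(v)-\deg_{H_1}(v)$. We have $p(v)\le d/10$ and $\deg_{H_1}(v)\le d/5$, so $f$ is non-negative. The sum of $f$ is even. It suffices to find an $f$-factor of $G_0$.

For disjoint vertex sets $U_+$ and $U_-$, let
$$
\theta=f(U_+)-f(U_-)+\sum_{v\in U_-}\deg_{G_0-U_+}(v).
$$
Call a component $Q$ of $G_0-U_+-U_-$ \emph{odd} if $f(Q)$ plus the number of edges of $G_0$ between $Q$ and $U_-$ is odd, and let $o$ be the number of odd components. By Tutte's theorem~\cite{tutte52}, an $f$-factor exists if $\theta\ge o$ for all $U_+$ and $U_-$. The difference $\theta-o$ always has the parity of the sum of $f$. Hence it is enough to prove that $\theta\ge o-1$.

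Let $y$ be $1$ on $U_+$, $-1$ on $U_-$, and $0$ elsewhere. Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. The last term of $\theta$ is the sum of $y(e)^-$ over the edges of $G_0$. By regularity, $r\sum_vy(v)=\alpha\sum_{e\in E(G)}y(e)$. It follows that
$$
\theta=\sum_{e\in E(G)}\big(\alpha y(e)^++(1-\alpha)y(e)^-\big)-\sum_{e\in H_1}y(e)^+-\sum_{e\in H_2}y(e)^--\sum_vp(v)y(v).
$$
By Lemma~\ref{signed} and~(\ref{eqp}), the three subtracted terms add up to at most $0.3\,w_y(E(G'))$. Give each edge $e$ of $G'$ the weight $0.19\,|y(e)|$, and each remaining edge the weight $\alpha y(e)^++(1-\alpha)y(e)^-$. Then $\theta$ is at least the total weight.

At most one odd component contains all of $V(G')$. Let $Q$ be any other odd component. We finish the proof by showing that the edges between $Q$ and $U_+\cup U_-$ have total weight at least $1$. These sets of edges are disjoint for distinct components.
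\medskip

\noindent
\underline{Case 1:} $Q$ has a vertex outside $Z$.
\smallskip

\noindent
At least $d/2$ edges of $G'$ leave $V(Q)-Z$, and at most one fifth of them are in $H$. The others join $Q$ to $U_+\cup U_-$. Their weight is at least $0.19\cdot0.4d\ge1$.
\medskip

\noindent
\underline{Case 2:} $V(Q)\subseteq Z$.
\smallskip

\noindent
Now $Q$ is a single vertex or one of the pairs. No edge of $H$ is incident with $Z$, so all edges leaving $Q$ go to $U_+\cup U_-$. If $Q$ is a single vertex, their weight is at least $0.49d$. If $Q$ is a pair, then $f(Q)=2r$ and an even number of edges leave $Q$. Since $Q$ is odd, it sends an odd number of edges to $U_-$, and hence also to $U_+$. Their weight is at least $(1-\alpha)+\alpha=1$.
\end{proof}

We can now delete one perfect matching while keeping the graph robust.

\begin{lemma}\label{step}
For every positive integer $g'$ there is an integer $g$ with the following property. Let $d\ge d_0$, and let $G$ be a $d$-regular graph of even order with an exceptional set $Z$ such that $G-Z$ is $(d/2,g)$-robust. Then $G$ has a perfect matching $M$ such that $(G-M)-Z$ is $((d-1)/2,g')$-robust.
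\end{lemma}

\begin{proof}
Take $g\ge g'$ from Lemma~\ref{nets} with $\kappa=g'$. A maximum bipartite subgraph $B$ of $G-Z$ is $(d/4,g)$-robust. Let $H_1$ be the set given by Lemma~\ref{nets}(i) for $B$. The graph $B-H_1$ retains nine tenths of every cut of $B$, so it is $(d/5,g)$-robust. Let $H_2$ be the set given by Lemma~\ref{nets}(i) for $B-H_1$. Then $H_1\cup H_2$ is $\frac15$-thin in $B$. Lemma~\ref{factor} with $p=0$ yields an $r$-regular spanning subgraph $K$ of $G$ that contains $H_1$ and avoids $H_2$, where $r=\lfloor d/2\rfloor$.

The graph $K-Z$ is $(r-1)$-edge-connected. Indeed, its minimum degree is at least $r-1$, so cuts with $\|X\|<g$ are handled by~(\ref{forest}). Every other cut contains at least $d$ edges of $H_1$.

Let $X\subseteq V(G)$ have odd size. If both $X$ and its complement contain a vertex outside $Z$, then $|\partial_K(X)|\ge r-1$, and by parity $|\partial_K(X)|\ge r$. Otherwise, passing to the complement if necessary, we may assume that $X\subseteq Z$. Then $X$ contains exactly one vertex of some pair, and all $r$ edges of $K$ at this vertex leave $X$. Thus $K$ is an $r$-graph, and it has a perfect matching $M$ by Tutte's perfect matching theorem.

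The graph $(G-M)-Z$ has minimum degree at least $d-2$ and contains $H_2$. By~(\ref{forest}), a cut of this graph with $\|X\|<g$ has at least $(d-4)\|X\|$ edges. Every other cut has at least $g'd$ edges of $H_2$. Hence the graph is $((d-1)/2,g')$-robust.
\end{proof}

An exceptional set stays exceptional when edges are deleted. Induction on $t$ therefore gives the following corollary, in which $g$ does not depend on $d$.

\begin{corollary}\label{iterate}
For all integers $t\ge0$ and $g'\ge1$ there is an integer $g$ with the following property. Let $d\ge t+d_0-1$, and let $G$ be a $d$-regular graph of even order with an exceptional set $Z$ such that $G-Z$ is $(d/2,g)$-robust. Then $G$ has $t$ pairwise disjoint perfect matchings such that deleting their edges from $G-Z$ leaves a $((d-t)/2,g')$-robust graph.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{pack}]
Any constant $c\ge d_0$ will do. Let $\kappa$ be the number $g$ from Corollary~\ref{iterate} for $t$ and $g'=s$. If $G$ has two vertices, the theorem is trivial. Otherwise $G$ is $(d/2,\kappa)$-robust by Lemma~\ref{cyclic}, and we apply the corollary with $Z=\emptyset$. The remaining graph is $((d-t)/2,s)$-robust, and hence cyclically $s$-edge-connected.
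\end{proof}


\section{Covering the edges by perfect matchings}\label{s4}

Corollary~\ref{iterate} reduces Theorem~\ref{cover} to graphs of one fixed degree. To cover these, we use the fact that the corollary can leave as few as $d_0-1$ unused edges at each vertex. An edge with $d_0$ parallel copies must then appear in one of the matchings. We divide the edges into boundedly many sets, each of which can be given this multiplicity inside a suitable regular graph.

\begin{lemma}\label{bounded}
Let $D=160\,Cd_0$. There are integers $g$ and $m$ such that the edges of every $(D/2,g)$-robust $D$-regular graph of even order can be covered by $m$ perfect matchings.
\end{lemma}

\begin{proof}
Let $r=D/2$, and fix $h$ with $2^h\ge20d_0$. We choose further constants in this order:
\begin{itemize}
\item $g_1$ is given by Corollary~\ref{iterate} for $t=r-d_0+1$ and $g'=1$,
\item $g_2\ge g_1$ is given by Lemma~\ref{nets} for $\kappa=g_1$,
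\item $\ell$ and $g_3$ are given by Lemma~\ref{nets} for $\kappa=5g_2D$, and
\item $g=\max\{g_3,\,g_2D^{2\ell+2}\}$.
\end{itemize}
Let $G$ be a $(D/2,g)$-robust $D$-regular graph of even order.

Take $5g_2D$ connected subgraphs of $G$ as in Lemma~\ref{nets}(ii), and divide them into five families of size $g_2D$. The two ends of an edge lie in at most four of the subgraphs. Hence each edge \emph{misses} some family, in the sense that no member of that family contains an end of the edge.

Let $B_0$ be a maximum bipartite subgraph of $G$, with partite sets $V_1$ and $V_2$. It is $(D/4)$-edge-connected, so it has a $(4C/D)$-thin spanning tree $T$. By Lemma~\ref{signed}, every $y\colon V(G)\to\{-1,0,1\}$ satisfies
\begin{equation}\label{eqT}
w_y(E(T))\le\frac{1}{40d_0}\,w_y(E(G)).
\end{equation}

By greedy colouring, we partition $E(G)$ into at most $m_0=30D^{3\ell+2}$ \emph{classes} so that the edges of each class
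\begin{itemize}
\item are pairwise at distance greater than $3\ell$,
\item all miss the same family, and
\item all have the same number of ends in $V_1$.
\end{itemize}
For a subset $S$ of a class, let $Z(S)$ be the set of ends of its edges. By the distance condition and the girth of $G$, the set $Z(S)$ is exceptional in $G$, its pairs being the ends of the edges of $S$.
\medskip

\noindent
\textbf{Claim 1.} If $S$ is a subset of a class, then $G-Z(S)$ is $(D/2,g_2)$-robust.

\begin{proof}[Proof of Claim 1.]
Write $Z=Z(S)$. The graph $G-Z$ has minimum degree at least $D-1$, so its cuts with $\|X\|<g$ are handled by~(\ref{forest}). Suppose that $\|X\|\ge g$ and that $|\partial_{G-Z}(X)|<g_2D/2$. By the choice of $g$, there is a vertex $x$ whose ball of radius $2\ell$ in $G-Z$ lies in $X$.

If the distance in $G$ from $x$ to $Z$ exceeds $\ell$, put $x'=x$. Otherwise $x$ is within distance $\ell$ of an edge $e\in S$. Extend a shortest path from $e$ to $x$ by $\ell$ further edges, and let $x'$ be its new end. The girth of $G$ exceeds $4\ell+1$, so the distance from $e$ to $x'$ is at least $\ell+1$ and at most $2\ell$. All other edges of $S$ are at distance greater than $3\ell$ from $e$. Hence the added path avoids $Z$, and $x'$ is at distance greater than $\ell$ from $Z$.

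In either case, the ball of radius $\ell$ around $x'$ in $G$ lies in $X$. Thus $X$ meets each of the $5g_2D$ subgraphs, and so does the other side of the cut. The members of the family missed by $S$ are connected subgraphs of $G-Z$, so each of them has an edge in the cut. An edge belongs to at most two of them. The cut therefore has at least $g_2D/2$ edges, a contradiction.
\end{proof}

\noindent
\textbf{Claim 2.} After fewer than $2^h$ edges are discarded from a class, it can be partitioned into $2^h$ sets $S$, each satisfying
$$
\Big|\sum_{e\in S}y(e)\Big|\le\frac1{10d_0}\,w_y(E(G))\qquad\text{for every } y\colon V(G)\to\{-1,0,1\}.
$$

\begin{proof}[Proof of Claim 2.]
Discard edges to make the size of the class divisible by $2^h$. Orient its edges so that all tails lie in the same partite set of $B_0$, and so do all heads. Abbreviate $\sum_{e\in S}y(e)$ to $y(S)$.

Let $S'$ be a subset of the class of even size. Any even set of vertices of a tree can be joined in pairs by edge-disjoint paths. Pair the tails of the edges of $S'$ in this way in $T$, and separately pair their heads. The two pairings are perfect matchings on the set $S'$, so their union is bipartite. Thus $S'$ splits into two sets $S_1$ and $S_2$ of equal size that separate every pair.

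If $u$ and $u'$ are paired, the path between them in $T$ has even length. Hence $y(u)-y(u')$ is an alternating sum of the values $y(e)$ along this path. Each edge of $T$ is used at most once by each pairing, so $|y(S_1)-y(S_2)|\le2w_y(E(T))$ for all $y$. Consequently,
$$
|y(S_i)|\le\tfrac12|y(S')|+w_y(E(T))\qquad\text{for } i\in\{1,2\}.
$$
After $h$ rounds of halving, each resulting set $S$ satisfies
$$
|y(S)|\le2^{-h}w_y(E(G))+2w_y(E(T)).
$$
The claim follows from~(\ref{eqT}) and the choice of $h$.
\end{proof}

\noindent
\textbf{Claim 3.} Each set $S$ from Claim~2 can be covered by at most $r$ perfect matchings of $G$.

\begin{proof}[Proof of Claim 3.]
Write $Z=Z(S)$, and let $B$ be a maximum bipartite subgraph of $G-Z$. By Claim~1, $B$ is $(D/4,g_2)$-robust. Lemma~\ref{nets}(i) gives a set $H$ that is $\frac1{10}$-thin in $B$ and has at least $g_1D$ edges in every cut of $B$ with $\|X\|\ge g_2$.

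Let $p$ be $d_0$ on $Z$ and $0$ elsewhere. We apply Lemma~\ref{factor} to $G$ with the \emph{empty} exceptional set, with $H_1=H$, and with $H_2=\emptyset$. The sum of $p$ is even, and~(\ref{eqp}) holds by Claim~2. We obtain a spanning subgraph $K$ containing $H$ in which the vertices of $Z$ have degree $r-d_0$ and all other vertices have degree $r$.

Add to $K$ exactly $d_0$ new parallel copies of each edge of $S$. The resulting graph $K^*$ is $r$-regular, and $Z$ is exceptional in it. The graph $K^*-Z=K-Z$ has girth at least $g_2$ and minimum degree at least $r-1$, and it contains $H$. By~(\ref{forest}) and the choice of $H$, it is $(r/2,g_1)$-robust.

By Corollary~\ref{iterate}, $K^*$ has $r-d_0+1$ pairwise disjoint perfect matchings. They leave only $d_0-1$ edges unused at each vertex, so they use a copy of every edge of $S$. Replacing the copies by the original edges gives the required perfect matchings of $G$.
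\end{proof}

Finally, $G$ is $D$-edge-connected by~(\ref{forest}) and robustness. Each discarded edge lies in a perfect matching, as we see by applying Theorem~\ref{plesnik} to the other $D-1$ edges at one of its ends. Altogether, $m=m_02^h(r+1)$ perfect matchings suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Let $D$, $g$ and $m$ be as in Lemma~\ref{bounded}, and set $c=\max\{D,m\}$. Since $c\ge d_0$, this value is also valid in Theorem~\ref{pack}. Given $d\ge c$, let $g^*$ be the number given by Corollary~\ref{iterate} for $t=d-D$ and $g'=g$, and put $k=g^*d$.

Let $G$ be a $d$-regular cyclically $k$-edge-connected graph of even order. We may assume that $G$ has at least four vertices, so it is $(d/2,g^*)$-robust by Lemma~\ref{cyclic}. By Corollary~\ref{iterate}, we can delete $d-D$ disjoint perfect matchings from $G$ and leave a $(D/2,g)$-robust $D$-regular spanning subgraph. By Lemma~\ref{bounded}, this subgraph is covered by $m$ further perfect matchings. We have used $d-D+m\le d+c$ perfect matchings in total.
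\end{proof}


\end{document}
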